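\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A direct proof of the ergodicity of Poisson products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a conservative transformation preserving an infinite
$\sigma$-finite measure, and let $T_*$ be its Poisson suspension.
Meyerovitch proved by spectral methods that $T\times T_*$ is ergodic
exactly when $T$ is. We give a one-page proof that uses only recurrence,
the mean ergodic theorem and the independence of a Poisson process on
disjoint sets. It rests on an elementary lemma about return times.
We also recover the nonexistence of $T$-equivariant Poisson thinnings,
allocations and matchings.
\end{abstract}

\maketitle

\section{Introduction}

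Several operations on a homogeneous Poisson process in $\mathbb{R}^d$ can
be carried out by deterministic rules that commute with translations:
\begin{itemize}
\item \emph{Thinning}: delete some points so that the rest form a Poisson
process of smaller intensity \cite{Ball,HLS}.
\item \emph{Allocation}: divide the space into cells, one for each point
of the process \cite{HHP}.
\item \emph{Matching}: pair the points with those of an independent copy
of the process \cite{HPPS}.
\end{itemize}
All three become impossible if the translations are replaced by a single
conservative ergodic map, such as Boole's map $x\mapsto x-1/x$ of the line.

\begin{theorem}[Meyerovitch \cite{M}]\label{thm:none}
If $T$ is a conservative, ergodic, measure preserving transformation of
$(X,\mathcal{B},\mu)$ and $\mu(X)=\infty$, then no Poisson thinning,
allocation or matching is $T$-equivariant.
\end{theorem}

Write $(X^*,\mathcal{B}^*,\mu^*)$ for the Poisson process of intensity
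$\mu$, and $T_*$ for the map that moves each of its points by $T$. The
\emph{Poisson product} is the transformation $T\times T_*$ of
$(X\times X^*,\mu\times\mu^*)$. Theorem~\ref{thm:none} is derived in
\cite{M} from the main result of that paper:

\begin{theorem}[Meyerovitch \cite{M}]\label{thm:main}
Let $T$ be a conservative measure preserving transformation of
$(X,\mathcal{B},\mu)$, not necessarily invertible, with $\mu(X)=\infty$.
Then ergodicity of $T\times T_*$ is equivalent to ergodicity of $T$.
\end{theorem}

Our purpose is to give an elementary proof of Theorem~\ref{thm:main}.
We show that every section $E_x\subset X^*$ of an invariant set $E$ is
independent of itself. To do so, we approximate $E_x$, for $x$ in a set $A$
of positive measure, by one event depending on a set $B$ of finite measure.
We then find a time at which $A$ returns to itself while $B$ is almost
disjoint from its preimage. The existence of such a time,
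Lemma~\ref{lem:return}, is the new ingredient.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in \cite{M}, which adapts an argument of Aaronson and Nadkarni \cite{AN}.
It uses Keane's ergodic multiplier theorem, the Fock space description of
the spectrum of $T_*$, and the quasi-invariance of the spectral type of $T$
under the group of $L^\infty$-eigenvalues. It also uses the construction of
a locally compact topology on that group from a quasi-invariant measure,
and the weak Dirichlet property of the group. None of these is needed here.
Two neighboring results already have simplified proofs. Kosloff \cite{K}
proved the ergodicity criterion for $T_*$ alone without Fock space, and
Mellick \cite{Mel} shortened the passage from ergodicity of $T\times T_*$
to the nonexistence of thinnings.

Some of the ideas below are borrowed. Studying a product through the
equivariant map $x\mapsto E_x$ is a standard device; see Furstenberg and
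Weiss \cite{FW} and Glasner and Weiss \cite{GW}. Approximation by local
events is the usual way to prove that Bernoulli shifts and Poisson
processes are mixing. The bounded gaps argument in Lemma~\ref{lem:return}
is modeled on the proof of Weil's lemma, that a locally compact group with
a dense cyclic subgroup is compact or discrete \cite[Theorem 9.1]{HR}.

Section~\ref{sec:prelim} collects standard facts, and
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Sections~\ref{sec:thin} and~\ref{sec:alloc} prove Theorem~\ref{thm:none}.
Section~\ref{sec:groups} comments on group actions.

\section{Preliminaries}\label{sec:prelim}

As in \cite{M}, $(X,\mathcal{B},\mu)$ is a standard $\sigma$-finite measure
space without atoms, and $T\colon X\to X$ satisfies $\mu\circ T^{-1}=\mu$.
Invariance of sets and functions is understood modulo null sets.

\subsection{Conservative ergodic transformations}
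A set $W$ is \emph{wandering} if $\mu(W\cap T^{-n}W)=0$ for all $n\ge1$,
and $T$ is \emph{conservative} if all wandering sets are null. If $T$ is
conservative and ergodic and $\mu(X)=\infty$, two classical facts hold.
\begin{itemize}
\item[(T1)] If $\mu(A)>0$, then almost every orbit visits $A$ infinitely
often.
\item[(T2)] If $\mu(B)<\infty$, then
$\frac1N\sum_{n=0}^{N-1}\mu(B\cap T^{-n}B)\to0$.
\end{itemize}
For (T1), the points of $A$ that never return to $A$ form a wandering set.
So the invariant set of points with infinitely many visits contains almost
all of $A$, and is therefore conull. Statement (T2) is the mean ergodic
theorem for the isometry $f\mapsto f\circ T$ of $L^2(\mu)$, which has no
nonzero fixed vector.

\subsection{The Poisson suspension}
Let $X^*$ be the space of countable sums of Dirac masses on $X$, with the
$\sigma$-algebra $\mathcal{B}^*$ generated by the counts $\omega(C)$,
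$C\in\mathcal{B}$. Under $\mu^*$, counts of disjoint sets are independent,
and $\omega(C)$ is Poisson with mean $\mu(C)$. The map
$T_*\omega=\omega\circ T^{-1}$ preserves $\mu^*$. Almost every $\omega$ has
no multiple points, and we identify it with its set of points.

An event $G$ \emph{depends only on $B$} if it lies in the $\sigma$-algebra
generated by the counts $\omega(C)$ with $C\subset B$. In that case
$\omega\in G$ if and only if $\omega|_B\in G$, and $T_*^{-n}G$ depends only
on $T^{-n}B$. We call $G$ \emph{local} if it depends only on some set of
finite measure. We use three basic properties of $\mu^*$.
\begin{itemize}
\item[(P1)] Events depending only on disjoint sets are independent.
\item[(P2)] $\mu^*(\omega(C)\neq0)\le\mu(C)$ for every $C\in\mathcal{B}$.
\item[(P3)] Some countable family of local events is dense in
$\mathcal{B}^*$ for the distance $\mu^*(G\triangle G')$.
\end{itemize}
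For (P3), take the algebra generated by the events $[\omega(C)=k]$, where
$C$ ranges over a countable ring of sets of finite measure that generates
$\mathcal{B}$. By (P2), this algebra generates $\mathcal{B}^*$ modulo null
sets.

\section{Ergodicity of the Poisson product}\label{sec:main}

\begin{lemma}\label{lem:return}
Let $T$ be conservative and ergodic, with $\mu(X)=\infty$. If $\mu(A)>0$,
$\mu(B)<\infty$ and $\varepsilon>0$, then some $n\ge0$ satisfies
\[
\mu(A\cap T^{-n}A)>0
\qquad\text{and}\qquad
\mu(B\cap T^{-n}B)<\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $R=\{n\ge0:\mu(A\cap T^{-n}A)>0\}$, and suppose that
$\mu(B\cap T^{-n}B)\ge\varepsilon$ for all $n\in R$. We show that $R$ has
bounded gaps.

By (T1) we can choose $L$, and then $K>L$, so that the sets
\[
A'=\bigcup_{i=0}^{L}T^{-i}A,
\qquad
A''=\bigcup_{j=L+1}^{K}T^{-j}A
\]
satisfy $\mu(B\setminus A')<\varepsilon/2$ and
$\mu(B\setminus A'')<\varepsilon/2$. For any $n\in R$,
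\[
\mu(A'\cap T^{-n}A'')\ge
\mu(B\cap T^{-n}B)-\mu(B\setminus A')-\mu(B\setminus A'')>0 .
\]
Hence there are $0\le i\le L<j\le K$ with
\[
0<\mu\bigl(T^{-i}A\cap T^{-n-j}A\bigr)
=\mu\bigl(A\cap T^{-(n+j-i)}A\bigr).
\]
So each $n\in R$ is followed by an element $n+j-i$ of $R$ in $[n+1,n+K]$.
Since $0\in R$, the set $R$ has lower density at least $1/K$. The averages
in (T2) then have lower limit at least $\varepsilon/K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A$ is $T$-invariant, then $A\times X^*$ is $T\times T_*$-invariant. So
ergodicity of the product implies ergodicity of $T$.

Conversely, let $T$ be ergodic and let $E\subset X\times X^*$ be invariant.
For almost every $x$, the sections $E_x=\{\omega:(x,\omega)\in E\}$ satisfy
\begin{equation}\label{eq:sections}
E_x=T_*^{-n}E_{T^nx}\pmod{\mu^*}\qquad\text{for all }n\ge0 .
\end{equation}
Thus $x\mapsto\mu^*(E_x)$ is $T$-invariant, and equals a constant $p$ almost
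everywhere. We must show that $p\in\{0,1\}$.

Fix $\varepsilon>0$. By (P3) there is an event $G$, depending only on a set
$B$ of finite measure, such that
\[
A=\{x\in X:\mu^*(E_x\triangle G)<\varepsilon\}
\]
has positive measure. Take $n$ from Lemma~\ref{lem:return}, and pick
$x\in A\cap T^{-n}A$ that satisfies \eqref{eq:sections} and $\mu^*(E_x)=p$.
The events
\[
G_1=\{\omega:\omega|_{B\setminus T^{-n}B}\in G\},
\qquad
G_2=T_*^{-n}G
\]
depend only on the disjoint sets $B\setminus T^{-n}B$ and $T^{-n}B$,
respectively. By (P1) they are independent.

Both are close to $E_x$. The events $G_1$ and $G$ agree unless $\omega$ has
a point in $B\cap T^{-n}B$, so (P2) and $x\in A$ give
$\mu^*(E_x\triangle G_1)<2\varepsilon$. Also, \eqref{eq:sections} and
$T^nx\in A$ give
$\mu^*(E_x\triangle G_2)=\mu^*(E_{T^nx}\triangle G)<\varepsilon$. Therefore
\[
p\le\mu^*(G_1\cap G_2)+3\varepsilon
=\mu^*(G_1)\,\mu^*(G_2)+3\varepsilon
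\le(p+2\varepsilon)(p+\varepsilon)+3\varepsilon .
\]
Letting $\varepsilon\to0$ gives $p\le p^2$, so $p\in\{0,1\}$.
\end{proof}

\section{Nonexistence of equivariant thinnings}\label{sec:thin}

In this section and the next, $T$ is conservative and ergodic and
$\mu(X)=\infty$. The Mecke equation \cite[Theorem 4.1]{LP} states that, for
measurable $f\ge0$,
\[
\int\sum_{x\in\omega}f(x,\omega)\,d\mu^*(\omega)
=\iint f(x,\omega+\delta_x)\,d\mu(x)\,d\mu^*(\omega).
\]
Applied to an indicator, it gives the following principle.
\begin{itemize}
\item[(M)] A measurable property of pairs $(x,\omega)$ holds almost surely
for all $x\in\omega$ if and only if it holds at $(x,\omega+\delta_x)$ for
$\mu\times\mu^*$-almost every $(x,\omega)$.
\end{itemize}

A \emph{thinning} is a measurable map $\Psi\colon X^*\to X^*$ with
$\Psi(\omega)\subset\omega$ almost surely. It is \emph{equivariant} if
$\Psi\circ T_*=T_*\circ\Psi$ almost surely, and \emph{Poisson} if
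$\Psi(\omega)$ has law $(\theta\mu)^*$ for some $0<\theta<1$. The next
proposition excludes equivariant Poisson thinnings. The invariant set in its
proof comes from \cite{M}, and the use of the Mecke equation from \cite{Mel}.

\begin{prop}\label{prop:thin}
If $\Psi$ is an equivariant thinning, then either $\Psi(\omega)=\varnothing$
almost surely or $\Psi(\omega)=\omega$ almost surely.
\end{prop}

\begin{proof}
Almost surely $T_*\omega$ has no multiple points, so $T$ is injective on
$\omega$. Hence, almost surely, every $x\in\omega$ lies in $\Psi(\omega)$
exactly when $Tx\in\Psi(T_*\omega)$. By (M), the set
\[
E=\{(x,\omega):x\in\Psi(\omega+\delta_x)\}
\]
is $T\times T_*$-invariant. By Theorem~\ref{thm:main} it is null or conull,
and a second application of (M) gives the two alternatives.
\end{proof}

\section{Nonexistence of equivariant allocations and matchings}
\label{sec:alloc}

Both remaining parts of Theorem~\ref{thm:none} follow from one statement. It
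is a variant of a result in \cite[Section 5]{M} on equivariant maps into
$L^1(\mu)$, and we obtain it directly from Lemma~\ref{lem:return}.

\begin{prop}\label{prop:kernel}
There is no measurable family $(\nu_x)_{x\in X}$ of probability measures on
$X$ such that $\nu_x\ll\mu$ and $\nu_{Tx}=\nu_x\circ T^{-1}$ for almost
every $x$.
\end{prop}

\begin{proof}
Suppose there is one. As $\mathcal{B}$ is countably generated, the densities
$f_x=d\nu_x/d\mu$ can be chosen jointly measurable. By monotone convergence,
there are a set $B$ of finite measure and an integer $k\ge1$ such that
\[
A=\Bigl\{x:\int_B\min(f_x,k)\,d\mu>\tfrac23\Bigr\}
\]
has positive measure. Apply Lemma~\ref{lem:return} with
$\varepsilon=1/(3k)$. For almost every $x\in A\cap T^{-n}A$,
\[
\nu_x(T^{-n}B)=\nu_{T^nx}(B)>\tfrac23,
\qquad
\nu_x(B\setminus T^{-n}B)>\tfrac23-k\varepsilon=\tfrac13 .
\]
This is impossible, since the two sets are disjoint.
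\end{proof}

A \emph{Poisson allocation} is a jointly measurable function
$\Upsilon_{(x,\omega)}(y)\ge0$, the share of $y$ given to the point
$x\in\omega$, with $\sum_{x\in\omega}\Upsilon_{(x,\omega)}(y)=1$ for almost
every $(y,\omega)$. It is \emph{equivariant} if
$\Upsilon_{(Tx,T_*\omega)}(Ty)=\Upsilon_{(x,\omega)}(y)$ for almost every
$(y,\omega)$ and all $x\in\omega$. We do not need the cells to have finite
measure.

\begin{prop}\label{prop:alloc}
No Poisson allocation is equivariant.
\end{prop}

\begin{proof}
Given an equivariant allocation, put
\[
\nu_y(C)=\int\sum_{x\in\omega\cap C}\Upsilon_{(x,\omega)}(y)\,d\mu^*(\omega).
\]
For almost every $y$ this is a probability measure, and $\nu_y\ll\mu$ by
(P2). Replacing $\omega$ by $T_*\omega$ in the integral gives
\[
\nu_{Ty}(C)=\int\sum_{x\in\omega\cap T^{-1}C}
\Upsilon_{(Tx,T_*\omega)}(Ty)\,d\mu^*(\omega)=\nu_y(T^{-1}C).
\]
This contradicts Proposition~\ref{prop:kernel}.
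\end{proof}

A \emph{Poisson matching} is a measurable rule that gives, for
$\mu^*\times\mu^*$-almost every $(\omega_1,\omega_2)$, a bijection
$x\mapsto m(x,\omega_1,\omega_2)$ from $\omega_1$ to $\omega_2$. It is
\emph{equivariant} if almost surely
$m(Tx,T_*\omega_1,T_*\omega_2)=Tm(x,\omega_1,\omega_2)$ for all
$x\in\omega_1$.

\begin{prop}\label{prop:match}
No Poisson matching is equivariant.
\end{prop}

\begin{proof}
Let $m$ be an equivariant matching, and apply (M) in the variable
$\omega_1$. For almost every $x$, the point $m(x,\omega_1+\delta_x,\omega_2)$
is almost surely defined, belongs to $\omega_2$, and satisfies
\[
m(Tx,T_*\omega_1+\delta_{Tx},T_*\omega_2)=Tm(x,\omega_1+\delta_x,\omega_2).
\]
Let $\nu_x$ be its law under $\mu^*\times\mu^*$. Then $\nu_x\ll\mu$ by (P2),
and $\nu_{Tx}=\nu_x\circ T^{-1}$ because $T_*$ preserves $\mu^*$. This again
contradicts Proposition~\ref{prop:kernel}.
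\end{proof}

Propositions~\ref{prop:thin}, \ref{prop:alloc} and~\ref{prop:match} together
prove Theorem~\ref{thm:none}.

\section{Poisson products of group actions}\label{sec:groups}

Theorem~\ref{thm:main} fails for $\mathbb{Z}^2$-actions. The counterexample
in \cite[Section 7]{M} is the action $T_{(m,n)}x=x+am+bn$ on $\mathbb{R}$,
with $a/b$ irrational. The proof above shows where the difference lies.

The deduction of Theorem~\ref{thm:main} from Lemma~\ref{lem:return} applies
unchanged to any ergodic measure preserving action of a countable group
that satisfies the conclusion of the lemma. In the counterexample that
conclusion is false for $A=(0,1)$ and $B=(0,2)$: a translation that makes
$A$ meet itself leaves $B$ overlapping itself in measure greater than $1$.
The return times of $A$ form the strip $|am+bn|<1$, along which one can
advance forever by bounded steps although it has density zero. Among the
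nonnegative integers, advancing forever by bounded steps forces positive
lower density.

\begin{thebibliography}{99}

\bibitem{AN} J. Aaronson and M. Nadkarni,
$L_\infty$ eigenvalues and $L_2$ spectra of non-singular transformations,
\emph{Proc. London Math. Soc. (3)} \textbf{55} (1987), 538--570.

\bibitem{Ball} K. Ball,
Poisson thinning by monotone factors,
\emph{Electron. Comm. Probab.} \textbf{10} (2005), 60--69.

\bibitem{FW} H. Furstenberg and B. Weiss,
The finite multipliers of infinite ergodic transformations,
in \emph{The Structure of Attractors in Dynamical Systems},
Lecture Notes in Math. \textbf{668}, Springer, 1978, 127--132.

\bibitem{GW} E. Glasner and B. Weiss,
Weak mixing properties for nonsingular actions, arXiv:1308.0159.

\bibitem{HR} E. Hewitt and K. A. Ross,
\emph{Abstract Harmonic Analysis I}, 2nd ed., Springer, 1979.

\bibitem{HHP} C. Hoffman, A. E. Holroyd and Y. Peres,
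A stable marriage of Poisson and Lebesgue,
\emph{Ann. Probab.} \textbf{34} (2006), 1241--1272.

\bibitem{HLS} A. E. Holroyd, R. Lyons and T. Soo,
Poisson splitting by factors,
\emph{Ann. Probab.} \textbf{39} (2011), 1938--1982.

\bibitem{HPPS} A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm,
Poisson matching,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{45} (2009),
266--287.

\bibitem{K} Z. Kosloff,
Proving ergodicity via divergence of ergodic sums, arXiv:1802.07780.

\bibitem{LP} G. Last and M. Penrose,
\emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{Mel} S. Mellick,
Indistinguishability of cells for the ideal Poisson Voronoi tessellation,
arXiv:2408.10009.

\bibitem{M} T. Meyerovitch,
Ergodicity of Poisson products and applications,
\emph{Ann. Probab.} \textbf{41} (2013), 3181--3200; arXiv:1107.0520.

\end{thebibliography}

\end{document}
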